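\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Hilbert's tenth problem and potential density]
{Hilbert's tenth problem for varieties with potentially dense rational points}
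\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every number field $K$, we show that no algorithm decides the existence of a rational point on smooth projective varieties whose rational points are potentially dense. We prove two stronger statements. First, a set of square classes of $K$ is the set of soluble quadratic twists of some smooth projective variety with Zariski dense rational points if and only if it is recursively enumerable and contains $1$. Second, for any nontrivial finite extension $L/K$, the problem stays undecidable for varieties which have Zariski dense $L$-points, have nonempty \'etale Brauer--Manin set, and whose set of $K$-points is either empty or Zariski dense. The proofs use the theorem of Bhargava and Burungale that $\ZZ$ is Diophantine in $K$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $K$ be a number field, and let $\AA_K$ be its ring of ad\`eles. We call a variety over $K$ \emph{nice} if it is smooth, projective and geometrically connected. Hilbert's tenth problem over $K$ asks for an algorithm that decides whether a given variety has a $K$-point. The problem for integer solutions was answered negatively by Davis, Putnam, Robinson and Matiyasevich \cite{Ma70}, and a negative answer over $\QQ$ was recently given by OpenAI \cite{OAI26}. Bhargava and Burungale then proved that $\ZZ$ is Diophantine in $\QQ$ \cite{BB26a} and in every number field \cite{BB26b}. Much earlier, Poonen \cite{Po09} had used Ch\^atelet surfaces to reduce the problem for arbitrary varieties to the problem for nice ones. So the existence of rational points on nice varieties is undecidable, cf.\ \cite[Corollary 1.2(5)]{BB26a}.

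That reduction starts from an arbitrary equation, and says nothing about the points of the resulting varieties over larger fields. The rational points of a variety $X$ are \emph{potentially dense} if $X(L)$ is Zariski dense for some finite extension $L/K$. Campana \cite{Ca04} conjectures that this happens exactly when $X$ is special, a geometric condition opposite to being of general type. The basic special varieties are the rationally connected ones and those of Kodaira dimension zero. For rationally connected varieties, K3 surfaces and torsors under abelian varieties, the Brauer--Manin obstruction is expected to be the only obstruction to the Hasse principle, cf.\ \cite{CTS21}. One then expects to decide whether $X(K)\neq\emptyset$ by searching for a point and for an obstruction at the same time.

In general, even the finer \'etale Brauer--Manin set $X(\AA_K)^{\et,\Br}$ can be nonempty while $X(K)=\emptyset$. This was shown by Poonen \cite{Po10}, and further examples were given by Harpaz and Skorobogatov \cite{HS14} and by Colliot-Th\'el\`ene, P\'al and Skorobogatov \cite{CTPS16}. These varieties are fibred over curves with finitely many rational points, so their rational points are found by inspecting finitely many fibres. They do not exclude a decision procedure for varieties with potentially dense rational points.

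\subsection{Questions}
We study two questions.

\begin{question}\label{q:algorithm}
Is there an algorithm which, given a nice variety $X$ over $K$ with potentially dense rational points, decides whether $X(K)\neq\emptyset$? Is there one if a field $L$ with $X(L)$ Zariski dense is fixed in advance, and $X(\AA_K)^{\et,\Br}$ is known to be nonempty?
\end{question}

Twisting is the simplest source of potentially dense varieties. Let $\iota$ be an involution of a nice variety $X$. For $d\in K^\times/K^{\times2}$, let $X^d$ be the corresponding quadratic twist. If $X(K)$ is Zariski dense, then so is $X^d(K(\sqrt d))$. Put
\[
\Delta(X,\iota)=\{d\in K^\times/K^{\times2}: X^d(K)\neq\emptyset\}.
\]

\begin{question}\label{q:twists}
Which sets occur as $\Delta(X,\iota)$ for a nice variety $X$ with $X(K)$ Zariski dense?
\end{question}

For example, if $X$ is an elliptic curve and $\iota$ is the translation by a point of order two, then $\Delta(X,\iota)$ is a finite group. We know of no earlier answer to either question.

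\subsection{Main results for quadratic twists}
A set of square classes is called recursively enumerable if its preimage in $K^\times$ is. The following theorem answers Question \ref{q:twists}.

\begin{theorem}[Theorem \ref{thm:twists}]\label{intro:twists}
Let $K$ be a number field, and let $\Delta\subset K^\times/K^{\times2}$. The following are equivalent.
\begin{itemize}
\item The set $\Delta$ is recursively enumerable and contains $1$.
\item There is a nice variety $X$ over $K$ with an involution $\iota$ such that $X(K)$ is Zariski dense and $\Delta=\Delta(X,\iota)$.
\end{itemize}
\end{theorem}

Thus solubility is already undecidable among the quadratic twists of a single variety with Zariski dense rational points (Corollary \ref{cor:twists}).

\subsection{Main results for field extensions}
In Theorem \ref{intro:twists}, the field over which the points become dense varies with the twist. In the next theorem this field is prescribed, and there is no \'etale Brauer--Manin obstruction.

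\begin{theorem}[Theorem \ref{thm:extension}]\label{intro:extension}
Let $L/K$ be a nontrivial extension of number fields, and let $S$ be a recursively enumerable set of positive integers. There are a nice variety $Y$ over $K$ with $Y(K)$ Zariski dense, and a computable sequence $(X_n)_{n\geq1}$ of nice varieties over $K$, such that for every $n$:
\begin{itemize}
\item $X_n$ is birational to $Y$ over $L$, so $X_n(L)$ is Zariski dense;
\item $X_n(\AA_K)^{\et,\Br}\neq\emptyset$;
\item $X_n(K)$ is Zariski dense if $n\in S$, and is empty if $n\notin S$.
\end{itemize}
\end{theorem}

Taking $S$ nonrecursive gives a negative answer to both parts of Question \ref{q:algorithm}, for every nontrivial extension $L/K$ (Corollary \ref{cor:extension}).

\begin{remark}
Both theorems use the result of Bhargava and Burungale stated as Theorem \ref{thm:BB}. For $K=\QQ$ only \cite{BB26a} is needed. For fields that are not totally real, the proof in \cite{BB26b} relies on OpenAI's recent proof of the $abc$ conjecture over number fields. Our varieties are not explicit, because the proofs pass to the Zariski closure of a set of rational points. We make no claim about small dimensions, or about simply connected varieties.
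\end{remark}

\subsection{Ideas of the proofs}
By the theorems of Bhargava--Burungale and Poonen, every recursively enumerable set is the image of the rational points of finitely many nice varieties, each with Zariski dense rational points. We use such varieties as bases of fibrations, in the role played by a curve with finitely many rational points in \cite{Po10}. We can then prescribe the fibres over all rational points of the base, although these points are dense.

The difficulty is that we do not know which part of the set is seen by which of these varieties. For Theorem \ref{intro:twists}, we attach to each $d\in\Delta$ a pair of elliptic curves of positive rank with very small $2$-isogeny descent images. We take the product of the resulting fibrations, and discard the unwanted products of classes by a condition at one place. For Theorem \ref{intro:extension}, we record $S$ in the limits of one sequence at infinitely many places, so that every infinite subsequence still determines $S$. A single Ch\^atelet fibre violating the Hasse principle then supplies points of the \'etale Brauer--Manin set, as in \cite{Po10}.

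\section{Notation and preliminaries}

A variety is a reduced separated scheme of finite type over a field. The word \emph{dense} refers to the Zariski topology. We fix an algebraic closure $\Kbar$ of $K$. For a place $v$ of $K$, we write $K_v$ for the completion. If $v$ is finite, the same letter denotes its normalized valuation. Elements of $K$ are encoded by their coordinates in a $\QQ$-basis. A sequence of projective varieties is \emph{computable} if an algorithm produces equations for its $n$-th term.

We will use the following observation without comment. Let $X\to Y$ be a dominant morphism of irreducible $K$-varieties. If the fibres over a dense subset of $Y(K)$ have dense $K$-points, and this subset is dense in $Y$, then $X(K)$ is dense.

For a nice variety $X$, the \'etale Brauer--Manin set \cite{Po10} is
\[
X(\AA_K)^{\et,\Br}=\bigcap_{\phi\colon X'\to X}\ \bigcup_{\sigma\in H^1(K,G)}\phi^\sigma\bigl(X'^\sigma(\AA_K)^{\Br}\bigr).
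\]
Here $\phi$ runs over the torsors under finite \'etale $K$-groups $G$, and $\phi^\sigma\colon X'^\sigma\to X$ is the twist of $\phi$ by $\sigma$.

\subsection{Varieties that detect local powers}\label{sub:F}
Let $\ell$ be a prime number. Let $D$ be a central simple $K$-algebra of degree $\ell$, with Severi--Brauer variety $B$. For a $K$-scheme $U$ and a unit $h$ on $U$, let $U_h\to U$ be the finite \'etale cover $\theta^\ell=h$. Consider the Weil restriction
\[
F(D,h)=\Res_{U_h/U}(B\times_K U_h).
\]
It parametrizes the right ideals of reduced dimension one in $D\otimes_K\mathcal O_{U_h}$, so it is cut out in a Grassmannian over $U$ by equations computable from $D$ and $h$. It is smooth and projective over $U$, its formation commutes with base change, and its geometric fibres are isomorphic to $(\PP^{\ell-1})^\ell$.

Suppose that $U=\Spec k$ for a field $k$. Then the geometric Picard group of $F(D,h)$ is a permutation module. If $k$ splits $D$, then $F(D,h)$ is a Weil restriction of a projective space, hence is $k$-rational.

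Expressing local conditions by the splitting of an algebra is a standard device in Diophantine definability, cf.\ \cite{Di18}. We need it in the following form.

\begin{lemma}\label{lem:F}
Suppose that $D$ is ramified exactly at two finite places $v,v'$, and let $h\in K^\times$. If $h$ is an $\ell$-th power in $K_v$ or in $K_{v'}$, then $F(D,h)$ has no $K$-point. Otherwise $F(D,h)$ is $K$-rational.
\end{lemma}

\begin{proof}
Put $A=K[\theta]/(\theta^\ell-h)$, so that $F(D,h)(K)=B(A)$. In the first case there is a $K$-homomorphism from $A$ to $K_v$ or $K_{v'}$, and $B$ has no point over these fields. In the second case $\theta^\ell-h$ is irreducible over $K_v$ and over $K_{v'}$, as $\ell$ is prime. So $A$ is a field of local degree $\ell$ at both places. By the Albert--Brauer--Hasse--Noether theorem it splits $D$, and $F(D,h)\cong\Res_{A/K}\PP^{\ell-1}$.
\end{proof}

\subsection{Preparation lemmas}

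\begin{lemma}\label{lem:model}
Let $Y$ be a nice variety over $K$, and let $Y^0\subset Y$ be a dense open subset. Let $X^0\to Y^0$ be a smooth projective morphism with $X^0$ geometrically connected. Then there are a nice variety $X$ and a morphism $X\to Y$ whose restriction over $Y^0$ is $X^0\to Y^0$. Given an involution of $X^0$ over $Y^0$, we may choose $X$ so that it extends to an involution of $X$ over $Y$.
\end{lemma}

\begin{proof}
Choose a closed immersion $(p,j)\colon X^0\to Y^0\times\PP^N$. Take the closure of $X^0$ in $Y\times\PP^N$, and apply canonical resolution of singularities \cite{BM97}, which does not change the smooth locus. If an involution $\iota$ is given, use $(p,j,j\iota)\colon X^0\to Y^0\times\PP^N\times\PP^N$ instead. The exchange of the last two factors preserves the closure, and it lifts to the canonical resolution.
\end{proof}

The next lemma selects rational points by a condition at one place. Quadric bundles are used for a similar purpose in \cite{CTPS16}.

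\begin{lemma}\label{lem:select}
Let $Y$ be a nice variety over $K$ with $Y(K)\neq\emptyset$, and let $v$ be a finite place. Let $\Lambda\subset Y(K)$ be a subset such that $\Lambda$ and $Y(K)\setminus\Lambda$ have disjoint $v$-adic closures in $Y(K_v)$. Then there are an open subset $Y^0\subset Y$ containing $Y(K)$, and a smooth projective morphism $Z^0\to Y^0$ with geometrically connected fibres, such that:
\begin{itemize}
\item the fibre over every point of $\Lambda$ is $K$-rational;
\item the fibre over every point of $Y(K)\setminus\Lambda$ has no $K$-point.
\end{itemize}
\end{lemma}

\begin{proof}
Take a finite place $v'\neq v$, and let $D$ be the quaternion algebra ramified exactly at $v$ and $v'$. Embed $Y$ in $\PP^N$. A polynomial of degree $N+1$ which is Eisenstein at $v$ and $v'$ defines an extension of $K$ whose norm form $\Phi$ has no zero in $\PP^N(K_v)$ or $\PP^N(K_{v'})$. The open subset $Y_\Phi$ of $Y$ where $\Phi\neq0$ is affine. It contains the compact sets $Y(K_v)$ and $Y(K_{v'})$.

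Let $C_1$ and $C_0$ be the $v$-adic closures of $\Lambda$ and $Y(K)\setminus\Lambda$. Let $\pi_v$ and $\pi_{v'}$ be uniformizers. The function equal to $\pi_v$ on $C_1$ and to $1$ on $C_0$ is continuous on the compact set $C_0\cup C_1$. By the nonarchimedean Stone--Weierstrass theorem \cite{Ka50}, it is a uniform limit of polynomials over $K_v$ in the affine coordinates of $Y_\Phi$. Apply weak approximation to the coefficients, approximating such a polynomial at $v$ and the constant $\pi_{v'}$ at $v'$. We get a regular function $h$ on $Y_\Phi$, defined over $K$, whose values are nonzero squares on $C_0$, and nonsquares on $C_1$ and on $Y(K_{v'})$.

Let $Y^0\subset Y_\Phi$ be the locus $h\neq0$, and put $Z^0=F(D,h)$. Lemma \ref{lem:F} gives both assertions.
\end{proof}

\section{Recursively enumerable sets and projective varieties}

\subsection{The theorems of Bhargava--Burungale and Poonen}

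\begin{theorem}[\cite{BB26a} for $K=\QQ$, \cite{BB26b} in general]\label{thm:BB}
Let $K$ be a number field. Every recursively enumerable subset of $K^N$ is the projection of $U(K)$ for some closed subvariety $U\subset\AA^N\times\AA^M$ over $K$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{Po09}}]\label{thm:Poonen}
Let $U$ be an open subvariety of a projective variety $\overline U$ over a number field $K$. There are a projective variety $Z$ over $K$ and a morphism $\rho\colon Z\to\overline U$ such that $\rho(Z(K))=U(K)$.
\end{theorem}

\subsection{Bases with dense rational points}

\begin{proposition}\label{prop:base}
Let $T\subset K^N\subset\PP^N(K)$ be a nonempty recursively enumerable set. There are nice varieties $W_1,\dots,W_m$ over $K$ and morphisms $f_i\colon W_i\to\PP^N$ such that each $W_i(K)$ is dense and
\[
T=f_1(W_1(K))\cup\dots\cup f_m(W_m(K)).
\]
\end{proposition}

\begin{proof}
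Take $U$ as in Theorem \ref{thm:BB}, and let $\overline U$ be its closure in $\PP^N\times\PP^M$. Theorem \ref{thm:Poonen} gives a projective variety $Z$ and a morphism $Z\to\PP^N$ which maps $Z(K)$ onto $T$. It suffices to show that for any projective variety $Z$, there are finitely many morphisms $W_i\to Z$ from nice varieties with dense $K$-points such that the sets $W_i(K)$ cover $Z(K)$.

We use induction on $\dim Z$. Replace $Z$ by the closure of $Z(K)$. Then every irreducible component of $Z$ has dense $K$-points, and so does a resolution of it. Such a resolution is smooth, projective and connected, and has a $K$-point, so it is nice. The points of $Z(K)$ that lift to none of these resolutions lie in the singular locus of $Z$, which has smaller dimension.
\end{proof}

\section{Main results for quadratic twists}

Throughout this section, $v$ is a fixed finite place of $K$ of odd residue characteristic.

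\subsection{Elliptic curves with two descent classes}
For $b,r$ in a field $k\supset K$, put $\alpha=r^2-1-b$, and consider
\[
E_{b,r}\colon\quad y^2=x(x^2+\alpha x+b).
\]
This curve contains the point $(1,r)$. It is an elliptic curve when $b(\alpha^2-4b)\neq0$, and we have
\begin{equation}\label{eq:disc}
\alpha^2-4b=\bigl((r-1)^2-b\bigr)\bigl((r+1)^2-b\bigr).
\end{equation}
The dual $E'_{b,r}\to E_{b,r}$ of the isogeny with kernel $\{O,(0,0)\}$ is a $\mu_2$-torsor. Taking its fibres defines the homomorphism
\[
\delta\colon E_{b,r}(k)\to k^\times/k^{\times2},\qquad O\mapsto1,\quad(0,0)\mapsto b,\quad(x,y)\mapsto x\ \text{ for }x\neq0,
\]
cf.\ \cite[Chapter X, Proposition 4.9]{Si09}.

\subsubsection*{Choice of the parameter $r$}
Let $b\in K^\times$ be a nonsquare in $K_v$ with $v(b)\in\{0,1\}$. Let $\Sigma_b$ consist of $v$, the $2$-adic places, and the finite places at which $b$ or $1-b$ is not a unit. Let $H$ be the finite group of square classes whose valuations at all finite places outside $\Sigma_b$ are even.

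For each $c\in H\setminus\{1,b\}$, Chebotarev's density theorem gives infinitely many finite places $q_c\notin\Sigma_b$ at which $b$ is a square and $c$ is not. Choose the places $q_c$ pairwise distinct, and choose a square root $\beta_c\in K_{q_c}$ of $b$. Choose one more finite place $q\notin\Sigma_b$, unramified over $\QQ$ and different from the $q_c$. By the Chinese remainder theorem, there is $r\in K$ such that:
\begin{itemize}
\item $v(r)=-1$, and $r$ is integral at all other finite places;
\item $q_c(r-1-\beta_c)=1$ for all $c\in H\setminus\{1,b\}$;
\item $q(r)>0$.
\end{itemize}
The group $H$ is computable, and the places and the element $r$ can be found by search. So $r$ can be computed from $b$.

\begin{proposition}\label{prop:elliptic}
For these $b$ and $r$, the curve $E=E_{b,r}$ is an elliptic curve with $E(K)$ infinite and $\delta(E(K))=\{1,b\}$.
\end{proposition}

\begin{proof}
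We have $v(\alpha)=-2$ and $v(\alpha^2-4b)=-4$, so $E$ is an elliptic curve.

At $q$, formula \eqref{eq:disc} gives $\alpha^2-4b\equiv(1-b)^2$, so $E$ has good reduction. The double of $(1,r)$ has $x$-coordinate $((1-b)/2r)^2$, which is not integral at $q$. It is therefore a nonzero point of the kernel of reduction. This kernel is torsion-free, since $q$ is odd and unramified \cite[Chapter IV, Theorem 6.1]{Si09}. Hence $E(K)$ is infinite.

Let $(x,y)\in E(K)$ with $x\neq0$, and let $w\notin\Sigma_b$ be a finite place. If $w(x)>0$, then $2w(y)=w(x)$. If $w(x)<0$, then $2w(y)=3w(x)$. So $w(x)$ is even, and $\delta(E(K))\subset H$.

Now let $w=q_c$. By \eqref{eq:disc}, the element $\alpha^2-4b$ is the product of $r-1-\beta_c$ and three factors congruent to the units $2\beta_c$, $2$ and $2(1+\beta_c)$. So $w(\alpha^2-4b)=1$, and $\alpha$ is a unit at $w$. Write the equation of $E$ as
\[
y^2=x\,\xi,\qquad \xi=(x+\alpha/2)^2-(\alpha^2-4b)/4 .
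\]
If $w(x+\alpha/2)>0$, then $w(x)=0$ and $w(\xi)=1$, which is impossible. So $w(x+\alpha/2)\leq0$, and $\xi\in K_w^{\times2}$ by Hensel's lemma. Hence $x\in K_w^{\times2}$, and $\delta(x,y)\neq c$. Only the classes $1$ and $b$ remain, and they are attained at $O$ and $(0,0)$.
\end{proof}

\begin{example}
Smaller parameters often suffice. Let $K=\QQ$, $v=3$, $b=2$ and $r=2/3$. Then $\alpha^2-4b=-7\cdot17/81$ and $H=\langle-1,2,3\rangle$. The only classes of $H$ which are squares at both $7$ and $17$ are $1$ and $2$, so the argument above gives $\delta(E(\QQ))=\{1,2\}$. On the model $y^2=x(x^2-23x+162)$, the point $(1,r)$ becomes $(9,18)$, and its double has $x$-coordinate $81/16$. It has infinite order by the Nagell--Lutz theorem.
\end{example}

\subsection{The sets of soluble twists}

\begin{theorem}\label{thm:twists}
A subset $\Delta\subset K^\times/K^{\times2}$ equals $\Delta(X,\iota)$ for some nice variety $X$ over $K$ with $X(K)$ dense and some involution $\iota$ of $X$ if and only if $\Delta$ is recursively enumerable and contains $1$.
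\end{theorem}

\begin{proof}
The conditions are necessary: one can search for points on all twists, and $X^1=X$. Assume now that they hold.

\emph{Step 1. The base.}
Let $d\in K^\times$ have class in $\Delta$. The group $K_v^\times/K_v^{\times2}$ has order four, so we can find $b,b'\in K^\times$, both nonsquares in $K_v$, with $bb'\in dK^{\times2}$. After multiplying them by squares, we have $v(b),v(b')\in\{0,1\}$. Compute $r$ from $b$ and $r'$ from $b'$ as above. As $d$ varies, the resulting tuples $(b,r,b',r')$ form a nonempty recursively enumerable set $T\subset K^4$. Take $f_i\colon W_i\to\PP^4$, for $1\leq i\leq m$, as in Proposition \ref{prop:base}.

Let $M\subset\AA^4$ be the open subset over which $E_{b,r}$ and $E_{b',r'}$ are elliptic curves. Put
\[
W=\prod_{i=1}^m W_i,\qquad W^0=\prod_{i=1}^m f_i^{-1}(M).
\]
The set $W(K)$ is dense and lies in $W^0$. Each $f_i$ gives two elliptic curves over $W^0$. Let $\Acal\to W^0$ be the product of these $2m$ curves. By Lemma \ref{lem:model}, it extends to a morphism $Y\to W$ with $Y$ nice, and then $Y(K)=\Acal(K)$.

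Write a point of $\Acal$ as $P=(P_1,P_1',\dots,P_m,P_m')$. The $2m$ dual isogenies define a $\mu_2^{2m}$-torsor over $\Acal$. Let $\Acal'\to\Acal$ be its pushforward by the product map $\mu_2^{2m}\to\mu_2$. Then $\Acal'$ is an abelian scheme over $W^0$, and its fibre over $P\in\Acal(K)$ has class
\[
\varepsilon(P)=\prod_{i=1}^m\delta(P_i)\delta(P_i')\in K^\times/K^{\times2}.
\]

\emph{Step 2. A subset of $Y(K)$ whose image under $\varepsilon$ is $\Delta$.}
Write $\delta_v$ for the map $\delta$ over $K_v$. Let $\Lambda$ be the set of $P\in\Acal(K)$ satisfying one of the following conditions:
\begin{itemize}
\item all $2m$ classes $\delta_v(P_i),\delta_v(P_i')$ are trivial;
\item for some $i$, both $\delta_v(P_i)$ and $\delta_v(P_i')$ are nontrivial, and the other $2m-2$ classes are trivial.
\end{itemize}
Let $P\in\Lambda$ lie over $(w_1,\dots,w_m)$, and write $f_i(w_i)=(b_i,r_i,b_i',r_i')\in T$. By Proposition \ref{prop:elliptic}, we have $\delta(P_i)\in\{1,b_i\}$. Since $b_i$ is not a square in $K_v$, the class $\delta(P_i)$ equals $b_i$ exactly when $\delta_v(P_i)$ is nontrivial. The same holds for $P_i'$. So $\varepsilon(P)$ is $1$ or one of the classes $b_ib_i'$, and it belongs to $\Delta$.

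Conversely, every $d\in\Delta$ equals $b_ib_i'$ for some $i$ and some $w_i\in W_i(K)$. Choose the other $w_j\in W_j(K)$ arbitrarily. Take $P_i=(0,0)$ and $P_i'=(0,0)$, and take all other coordinates equal to $O$. This gives $P\in\Lambda$ with $\varepsilon(P)=d$. Hence
\begin{equation}\label{eq:classes}
\varepsilon(\Lambda)=\Delta.
\end{equation}

For $w\in W(K)$, the fibre $\Acal_w$ is a product of elliptic curves of positive rank, so $2\Acal_w(K)$ is dense in it. All $2m$ descent classes are trivial on $2\Acal_w(K)$. Therefore
\begin{equation}\label{eq:dense}
\{P\in\Lambda:\varepsilon(P)=1\}\ \text{ is dense in }Y.
\end{equation}

We check the hypothesis of Lemma \ref{lem:select}. The conditions $v(b),v(b')\in\{0,1\}$ and $v(r)=v(r')=-1$ define a compact subset $M_v$ of $M(K_v)$ containing $T$. The preimage $C$ of $M_v^m$ in $Y(K_v)$ is compact, and $Y(K)\subset C\subset\Acal(K_v)$. The classes $\delta_v(P_i)$ and $\delta_v(P_i')$ are locally constant on $C$. So $\Lambda$ is the intersection of $Y(K)$ with an open and closed subset of $C$, as required.

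\emph{Step 3. The variety $X$.}
Let $Z^0\to Y^0$ be given by Lemma \ref{lem:select}. We may replace $Y^0$ by $Y^0\cap\Acal$, which still contains $Y(K)$. Put $X^0=Z^0\times_{\Acal}\Acal'$, and let $\iota$ be the involution of the $\mu_2$-torsor $X^0\to Z^0$. The variety $X^0$ is smooth and projective over a dense open subset of $\Acal'$, with geometrically connected fibres. So it is geometrically connected. By Lemma \ref{lem:model}, the morphism $X^0\to Y^0$ extends to $X\to Y$ with $X$ nice, and $\iota$ extends to an involution of $X$ over $Y$.

Every twist $X^d$ maps to $Y$, and $Y(K)\subset Y^0$. So all $K$-points of $X^d$ lie on the twist of $X^0$. The image of $Z^0(K)$ in $Y(K)$ is $\Lambda$, and a point of $Z^0(K)$ over $P$ lifts to $X^d(K)$ if and only if $\varepsilon(P)=d$. By \eqref{eq:classes}, we get $\Delta(X,\iota)=\Delta$.

Finally, the fibres of $Z^0$ over the set \eqref{eq:dense} are $K$-rational. Their $K$-points are thus dense in $Z^0$, and they all lift to $X(K)$. Hence $X(K)$ is dense.
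\end{proof}

\begin{corollary}\label{cor:twists}
Over every number field $K$ there is a nice variety $X$ with an involution such that $X(K)$ is dense, and no algorithm decides, given $d\in K^\times$, whether $X^d(K)\neq\emptyset$.
\end{corollary}

\begin{proof}
The prime numbers unramified in $K$ have distinct nontrivial classes in $K^\times/K^{\times2}$. Apply Theorem \ref{thm:twists} to the union of $\{1\}$ and a recursively enumerable, nonrecursive set of such primes.
\end{proof}

\begin{example}
There is a nice variety over $\QQ$ with dense rational points, and an involution of it, whose twist by a squarefree integer $d\neq1$ has a rational point exactly when $d$ is a prime number.
\end{example}

\section{Main results for field extensions}

Fix a nontrivial extension of number fields $L/K$ and a recursively enumerable set $S$ of positive integers. Let $S_k$ be the finite subset of $S$ listed in the first $k$ steps of a fixed enumeration.

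For $a\in K^\times$ and a separable polynomial $P\in K[x]$ of degree four, the \emph{Ch\^atelet surface} $y^2-az^2=P(x)$ is the usual smooth projective conic bundle over $\PP^1$ with this affine equation, cf.\ \cite[Section 7.1]{Sk01}. We use three facts.
\begin{itemize}
\item Over every number field, some Ch\^atelet surface has points over all completions but no rational point \cite[Proposition 5.1]{Po09}.
\item If $P$ is irreducible over the number field $K$, then the surface satisfies the Hasse principle and weak approximation \cite[Theorem B]{CTSSD87}.
\item If $V$ is a Ch\^atelet surface over a field $k$ of characteristic zero, and $P$ is irreducible over $k(\sqrt a)$, then $H^1(k,\Pic V_{\overline k})=0$ \cite[Proposition 7.1.1]{Sk01}.
\end{itemize}

\subsection{Choice of parameters}\label{sub:choice}

\subsubsection*{The prime $\ell$}
By a theorem of Fein, Kantor and Schacher \cite{FKS81}, a transitive permutation group on a finite set with at least two elements has an element of prime power order without fixed points. Apply this to the Galois action on the $K$-embeddings of $L$ in $\Kbar$. By Chebotarev's density theorem, we get a prime $\ell$ and infinitely many finite places $v\nmid\ell$ of $K$ such that $\ell$ divides $[L_w:K_v]$ for every $w\mid v$. Call these places \emph{admissible}. Admissibility is decidable. Fix an admissible place $v_0$.

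\subsubsection*{Two quartics}
Fix a Ch\^atelet surface
\[
V_\infty\colon\quad y^2-az^2=P_\infty(x)
\]
with $V_\infty(\AA_K)\neq\emptyset$ and $V_\infty(K)=\emptyset$. Choose $\pi\in K$ with $v_0(\pi)=1$ such that $P_0(x)=x^4-\pi$ is coprime to $P_\infty(x)$. Let $\Sigma$ be a finite set of places containing $v_0$ and the archimedean and $2$-adic places, such that at every place outside $\Sigma$:
\begin{itemize}
\item $a$ is a unit, and the residue field has more than four elements;
\item $P_0$ and $P_\infty$ have integral coefficients and linearly independent reductions.
\end{itemize}

\subsubsection*{The algebras $D_n$}
Let $v_1,v_2,\dots$ be a computable sequence of distinct admissible places outside $\Sigma$. For $n\geq1$, let $D_n$ be a central simple $K$-algebra of degree $\ell$ ramified exactly at $v_0$ and $v_n$. It exists by class field theory, and can be found by searching through cyclic algebras. Since $v_0$ and $v_n$ are admissible, $L$ splits $D_n$.

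\subsubsection*{The sequence $t_k$}
By weak approximation and search, we compute elements $t_1,t_2,\dots$ of $K\setminus\{0,1\}$, pairwise distinct, such that:
\begin{itemize}
\item $|t_k|_w<1/k$ for all $w\in\Sigma$;
\item $v_n(t_k)\geq k$ if $1\leq n\leq k$ and $n\in S_k$;
\item $v_n(t_k-1)\geq k$ if $1\leq n\leq k$ and $n\notin S_k$.
\end{itemize}
In $K_{v_n}$, the sequence $t_k$ tends to $0$ if $n\in S$, and to $1$ if $n\notin S$.

\subsubsection*{The base $W$}
The set $T=\{t_k:k\geq1\}$ is infinite and recursively enumerable. So one of the morphisms given by Proposition \ref{prop:base} is nonconstant. We obtain a nice variety $W$ with $W(K)$ dense, and a nonconstant morphism $f\colon W\to\PP^1$ with $f(W(K))\subset T$. We regard the coordinate $t$ of $\PP^1$ as a rational function on $W$. Fix $w_*\in W(K)$, and put $t_*=f(w_*)\in T$.

\subsubsection*{The pencil}
Following Poonen \cite{Po09,Po10}, we join $P_\infty$ and $P_0$ by the family $P_\infty+u^2P_0$. This polynomial is irreducible over $\Kbar(u)$, because $P_\infty$ and $P_0$ are coprime and $-P_\infty/P_0$ is not a square in $\Kbar(x)$. It defines a cover of degree four of the $u$-line, unramified over $0$ and $\infty$. For $\lambda\in K^\times$, substitute $u=(t-t_*)/(\lambda t)$ and put
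\[
P_t(x)=\lambda^2t^2P_\infty(x)+(t-t_*)^2P_0(x).
\]
Let $R$ be the branch locus of the resulting cover of the $t$-line. The morphism $f$ is smooth outside finitely many fibres. As in \cite[Lemma 6.1.3]{Wu20}, the scaling by $\lambda$ moves $R$ away from any given finite set. We fix $\lambda$ such that
\begin{equation}\label{eq:transversal}
f\text{ is smooth over every point of }R.
\end{equation}

Let $U\subset\AA^1$ be the open subset where $P_t$ is separable of degree four. It contains $t_*$. Let $\Vcal\to U$ be the smooth projective family of Ch\^atelet surfaces $y^2-az^2=P_t(x)$. Since $P_{t_*}=(\lambda t_*)^2P_\infty$, we have $\Vcal_{t_*}\cong V_\infty$.

\subsubsection*{The polynomials $h_n$}
Put $g(t)=t(t-t_*)$. For $n\geq1$, put $N=\max(n,v_n(1-t_*)+1)$. Let $m_n$ be the largest of the integers $v_n(1-t_*)$ and $v_n(g(t_k))$, where $k<N$ and $t_k\neq t_*$. Compute $c_n\in K$ with
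\[
v_0(c_n)=-1,\qquad v_n(c_n)=\ell m_n+1,
\]
and put $h_n(t)=g(t)^\ell+c_n$. Computing $h_n$ does not require knowing whether $n\in S$.

\subsection{Rational points on the fibres}

\begin{lemma}\label{lem:chatelet}
For all sufficiently large $k$, the point $t_k$ lies in $U$ and $\Vcal_{t_k}(K)$ is dense.
\end{lemma}

\begin{proof}
For $t_k\neq t_*$, the polynomial $P_{t_k}$ is a square multiple of
\[
Q_k=P_0+s_k^2P_\infty,\qquad s_k=\lambda t_k/(t_k-t_*).
\]
The sequence $s_k$ tends to $0$ at every place of $\Sigma$. For large $k$, the quartic $Q_k$ is therefore Eisenstein at $v_0$. In particular it is irreducible and separable.

For $w\in\Sigma$, choose $x_w\in K_w$ of absolute value so large that $P_0(x_w)\in K_w^{\times2}$. Then $Q_k(x_w)\in K_w^{\times2}$ for large $k$, so $\Vcal_{t_k}(K_w)\neq\emptyset$.

For $w\notin\Sigma$, one of $Q_k$ and $s_k^{-2}Q_k$ has integral coefficients and nonzero reduction at $w$. It takes a unit value, since the residue field has more than four elements. Every unit has the form $y^2-az^2$ over $K_w$, because $a$ is a unit and $w$ is odd. So again $\Vcal_{t_k}(K_w)\neq\emptyset$.

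The Hasse principle and weak approximation now show that $\Vcal_{t_k}(K)$ is dense.
\end{proof}

\begin{lemma}\label{lem:fibres}
Let $n\geq1$. Then $h_n(t)\neq0$ for all $t\in T$, and the varieties $F_{n,t}=F(D_n,h_n(t))$ have the following properties.
\begin{enumerate}
\item The variety $F_{n,t_*}$ is $K$-rational.
\item If $n\in S$, then $F_{n,t_k}$ is $K$-rational for all sufficiently large $k$.
\item If $n\notin S$, then $F_{n,t}(K)=\emptyset$ for all $t\in T\setminus\{t_*\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All elements of $T$ are integral at $v_0$, so $v_0(h_n(t))=-1$ for $t\in T$. By Lemma \ref{lem:F}, it remains to determine when $h_n(t)$ is an $\ell$-th power in $K_{v_n}$.

The valuation at $v_n$ of $h_n(t_*)=h_n(0)=c_n$ is prime to $\ell$. This proves (1). If $n\in S$, then $t_k\to0$ in $K_{v_n}$, so $v_n(h_n(t_k))=v_n(c_n)$ for large $k$. This proves (2).

Suppose that $n\notin S$. For $k\geq N$ we have $v_n(t_k-1)\geq N$, hence $v_n(t_k)=0$ and $v_n(t_k-t_*)=v_n(1-t_*)$. By the definition of $m_n$, it follows that $v_n(g(t))\leq m_n$ for every $t\in T\setminus\{t_*\}$. For such $t$, the element $h_n(t)/g(t)^\ell$ is congruent to $1$ modulo $v_n$. It is an $\ell$-th power in $K_{v_n}$, because $v_n\nmid\ell$. This proves (3).
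\end{proof}

\subsection{The varieties $X_n$ and their \'etale Brauer--Manin sets}
By Lemma \ref{lem:model}, the pullback of $\Vcal$ to $f^{-1}(U)$ extends to a morphism $W_1\to W$ with $W_1$ nice. By Lemma \ref{lem:chatelet}, the fibres over $W(K)$ have dense $K$-points, except over finitely many values of $t$. Hence $W_1(K)$ is dense.

Let $W_1^{(n)}\subset W_1$ be the open subset where $t\neq\infty$ and $h_n(t)\neq0$. It contains $W_1(K)$ by Lemma \ref{lem:fibres}. Apply Lemma \ref{lem:model} to $F(D_n,h_n(t))\to W_1^{(n)}$. We get a nice variety $X_n$ and morphisms
\[
X_n\longrightarrow W_1\longrightarrow W\stackrel{f}{\longrightarrow}\PP^1.
\]
The variety $W_1$, the function $t$ and the element $t_*$ are finite data independent of $n$. The algebras $D_n$ and the polynomials $h_n$ are computable, and so are Zariski closures and canonical resolutions. Thus the sequence $(X_n)$ is computable.

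The fibre of $X_n\to W$ over $w_*$ is $V=V_\infty\times F_{n,t_*}$. The following proposition adapts the argument of \cite{Po10} to our base.

\begin{proposition}\label{prop:etale}
For every $n\geq1$, we have $\emptyset\neq V(\AA_K)\subset X_n(\AA_K)^{\et,\Br}$.
\end{proposition}

\begin{proof}
The set $V(\AA_K)$ is nonempty by the choice of $V_\infty$ and Lemma \ref{lem:fibres}(1).

Write $X=X_n$. Let $W^0\subset W$ be the open subset where $t\in U$ and $h_n(t)\neq0$, and let $X^0$ be its preimage in $X$. Then $w_*\in W^0$. The morphism $X^0\to W^0$ is smooth and projective. Its geometric fibres are rational, hence simply connected. By the homotopy exact sequence, pullback is an equivalence between the finite \'etale covers of $W^0$ and those of $X^0$.

Let $X'\to X$ be a torsor under a finite \'etale $K$-group. Its restriction to $X^0$ comes from a torsor over $W^0$. After twisting, we may assume that this torsor has a $K$-point $w'$ above $w_*$. Let $W'$ be the connected component containing $w'$. It is smooth and geometrically connected. The variety $X^0\times_{W^0}W'$ is open in $X'$, and its fibre over $w'$ gives a lift $s\colon V\to X'$ of the inclusion of $V$ in $X$. We will show that $s^*\Br(X')$ consists of constant classes. Global reciprocity then gives $s(V(\AA_K))\subset X'(\AA_K)^{\Br}$, which proves the proposition.

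\emph{Step 1. The polynomial $P_t$ is irreducible over $\Kbar(W')$.}
Over $\Kbar$, the element $a$ is a square and $D_n$ splits. So the generic fibre of $X_{\Kbar}\to W_{\Kbar}$ is rational, and this morphism has a rational section. Since $X$ is proper and $W$ is smooth, the section is defined at every point of codimension one. Pulling back $X'$ along it shows that the extension $\Kbar(W')/\Kbar(W)$ is unramified along every divisor of $W_{\Kbar}$.

Let $\widetilde W$ be the normalization of $W_{\Kbar}$ in $\Kbar(W')$, and let $\widetilde W\to C\to\PP^1$ be the Stein factorization. By the previous paragraph and \eqref{eq:transversal}, every component of a fibre of $\widetilde W\to\PP^1$ over $R$ has multiplicity one. Hence $C\to\PP^1$ is unramified over $R$.

The splitting field of $P_t$ over $\Kbar(t)$ is unramified outside $R$. Its intersection with $\Kbar(C)$ is thus unramified everywhere, so it equals $\Kbar(t)$. Therefore $P_t$ stays irreducible over $\Kbar(C)$. As $\Kbar(C)$ is algebraically closed in $\Kbar(W')$, it stays irreducible over $\Kbar(W')$.

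\emph{Step 2. The classes in $s^*\Br(X')$ are constant.}
Put $k=K(W')$, and let $X_k$ be the generic fibre of
\[
p\colon X^0\times_{W^0}W'\to W'.
\]
It is the product of the Ch\^atelet surface $y^2-az^2=P_t(x)$ and $F(D_n,h_n(t))$. It is geometrically rational, so $\Br(X_{\overline k})=0$, and $\Pic X_{\overline k}$ is the direct sum of the geometric Picard groups of the two factors. The first summand has trivial $H^1$ by Step 1. The second has trivial $H^1$ because it is a permutation module. By the Hochschild--Serre spectral sequence, $\Br(k)\to\Br(X_k)$ is surjective.

Let $\gamma\in\Br(X')$, and choose $\beta\in\Br(k)$ with the same image in $\Br(X_k)$. The fibres of $p$ are smooth and geometrically connected, and $p^*\beta$ is unramified. So the residue of $\beta$ vanishes at every point of codimension one of $W'$. By purity, $\beta\in\Br(W')$. The classes $\gamma$ and $p^*\beta$ agree at the generic point of the smooth variety $X^0\times_{W^0}W'$, hence on all of it. Therefore $s^*\gamma$ is the image of $\beta(w')\in\Br(K)$.
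\end{proof}

\subsection{Undecidability}

\begin{theorem}\label{thm:extension}
Let $L/K$ be a nontrivial extension of number fields, and let $S$ be a recursively enumerable set of positive integers. There are a nice variety $Y$ over $K$ with $Y(K)$ dense, and a computable sequence $(X_n)_{n\geq1}$ of nice varieties over $K$, such that for every $n$:
\begin{enumerate}
\item $X_n$ is birational to $Y$ over $L$, so $X_n(L)$ is dense;
\item $X_n(\AA_K)^{\et,\Br}\neq\emptyset$;
\item $X_n(K)$ is dense if $n\in S$, and is empty if $n\notin S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the varieties $X_n$ constructed above, and put $Y=W_1\times\PP^{\ell(\ell-1)}$. Then $Y(K)$ is dense. Since $L$ splits $D_n$, the generic fibre of $X_n\to W_1$ becomes rational over $L(W_1)$, by Subsection \ref{sub:F}. This proves (1). Assertion (2) follows from Proposition \ref{prop:etale}.

Suppose that $n\in S$. Every point of $W_1(K)$ has $t\in T$. By Lemma \ref{lem:fibres}(2), the fibre of $X_n\to W_1$ over such a point is $K$-rational, except for finitely many values of $t$. The function $t$ is nonconstant on $W_1$, so the remaining points of $W_1(K)$ are still dense. Hence $X_n(K)$ is dense.

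Suppose that $n\notin S$. A $K$-point of $X_n$ would lie over some $t\in T$. Lemma \ref{lem:fibres}(3) forces $t=t_*$. Its image in $W_1$ would then give a $K$-point of $\Vcal_{t_*}\cong V_\infty$, and there is none. Hence $X_n(K)=\emptyset$.
\end{proof}

\begin{corollary}\label{cor:extension}
Let $L/K$ be a nontrivial extension of number fields. There is an integer $e$ such that no algorithm decides whether $X(K)\neq\emptyset$ for the nice varieties $X$ of dimension $e$ over $K$ with all of the following properties:
\begin{itemize}
\item $X(L)$ is dense;
\item $X(\AA_K)^{\et,\Br}\neq\emptyset$;
\item $X(K)$ is either empty or dense.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:extension} with $S$ nonrecursive, and put $e=\dim Y$. Such an algorithm, run on $X_n$, would decide whether $n\in S$.
\end{proof}

\end{document}
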